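\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\newtheorem*{coroC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\db}{\overline{d}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{A short proof of operator-valued equidistribution for Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equidistribution theorem of Boyer and Mayeda for boundary representations associated with Gibbs measures of convex cocompact groups. The dynamical input is the same as theirs, namely the equidistribution of weighted orbits due to Paulin, Pollicott and Schapira. The rest is deduced from a single estimate of the Radon--Nikodym cocycle at the centre of a geodesic triangle. Property RD, the amenability of the boundary action, the shadow lemma and the upper estimate of the Harish-Chandra function are no longer needed.
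\end{abstract}

\maketitle

\section{Introduction}

A lattice of $SL(2,\mathbb{R})$ preserves the Lebesgue measure class of the circle, and so acts unitarily on $L^2(\mathbb{S}^1)$. This representation is irreducible, by work of Cowling and Steger \cite{CS}. Bader and Muchnik \cite{BM} obtained the same conclusion for the fundamental group of any closed negatively curved manifold, with the Patterson--Sullivan measure in place of the Lebesgue measure. They derived it from an ergodic theorem: suitably normalized averages of the representation over large annuli converge to operators of rank one. Boyer \cite{Bo} carried this theorem over to CAT($-1$) spaces, Garncarek \cite{Ga} adapted the method to hyperbolic groups, and Boyer, Link and Pittet \cite{BLP} treated lattices of higher rank.

Boyer and Mayeda \cite[Theorem A]{BoMa} proved the ergodic theorem for the Patterson densities of a symmetric H\"older potential. Their argument has three parts. First, they estimate the Harish-Chandra function from both sides, using Mohsen's shadow lemma and a decomposition of the boundary due to Alvarez. Next, they bound the averages: amenability of the boundary action reduces this to the regular representation, where a sharp form of property RD \cite{Jo} applies. Finally, they identify the limit on Borel sets with negligible frontier. The only other proof we know is that of Boyer and Garncarek \cite{BG}, who recover the theorem from their asymptotic Schur orthogonality relations. It shortens the third part, but still rests on the first two.

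Here the first two parts are replaced by one elementary lemma and two short applications of it. Like both earlier proofs, ours takes as its starting point the equidistribution of orbit points proved by Paulin, Pollicott and Schapira (Theorem \ref{pps}).

\subsection*{Notation}
Let $X$ be a complete simply connected Riemannian manifold with sectional curvature in $[-\kappa^2,-1]$, and let $\Xb=X\cup\partial X$. Let $\Gamma$ be a non-elementary discrete group of isometries of $X$, with limit set $\Lambda_\Gamma$. We assume that $\Gamma$ is \emph{convex cocompact}, that is, cocompact on the convex hull $CH(\Lambda_\Gamma)$.

Let $\widetilde F:T^1X\to\mathbb{R}$ be H\"older-continuous, $\Gamma$-invariant and \emph{symmetric}, meaning that $\widetilde F(-{\rm v})=\widetilde F({\rm v})$. Write $d^F(a,b)$ for the integral of $\widetilde F$ along the geodesic segment from $a$ to $b$. The critical exponent
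\[
\sigma=\sigma_{\Gamma,F}=\limsup_{n\to\infty}\frac1n\log\sum_{n-1\le d(x,\gamma x)<n}\e^{d^F(x,\gamma x)}
\]
is finite and independent of $x\in X$. We put
\[
\rho(a,b)=\sigma d(a,b)-d^F(a,b).
\]
This function is symmetric, $\Gamma$-invariant and additive along geodesics.

A \emph{Patterson density} of dimension $\sigma$ is a family $(\nu_a)_{a\in X}$ of equivalent nonzero finite measures on $\partial X$ such that $\gamma_*\nu_a=\nu_{\gamma a}$ and
\begin{equation}\label{RN}
\frac{d\nu_z}{d\nu_a}(v)=\lim_{b\to v}\e^{\rho(a,b)-\rho(z,b)} .
\end{equation}
Here $b$ tends to $v$ along any geodesic ray. The limit, which is the exponential of the Gibbs cocycle, exists for every $v$, and we always use this version of the derivative. The \emph{Gibbs measure} $m_F$ on $\Gamma\backslash T^1X$ is induced by the measure
\[
\frac{d\nu_q}{d\nu_a}(v_-)\,\frac{d\nu_q}{d\nu_a}(v_+)\,d\nu_a(v_-)\,d\nu_a(v_+)\,dt,
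\]
where $(v_-,v_+,t)$ are the Hopf coordinates of a unit vector based at $q$. For convex cocompact groups the Patterson density is unique up to a scalar, its support is $\Lambda_\Gamma$, and $m_F$ is finite. See \cite[Chapters 3 and 5]{PPS} for this background.

Fix $x\in X$. We write $\nu=\nu_x$, $\mathcal H=L^2(\partial X,\nu)$ and $|\gamma|=d(x,\gamma x)$. The \emph{boundary representation} on $\mathcal H$ and its \emph{Harish-Chandra function} are
\[
(\pi_x(\gamma)\xi)(v)=\Big(\frac{d\nu_{\gamma x}}{d\nu_x}(v)\Big)^{1/2}\xi(\gamma^{-1}v),
\qquad
\phi_x(\gamma)=\langle\pi_x(\gamma)\one,\one\rangle .
\]

\subsection*{The operator-valued measures}
For $n\ge1$ let $C_n=\{\gamma\in\Gamma: n-1\le|\gamma|<n\}$. For $\gamma\in C_n$ set
\[
\mu_n(\gamma)=c_{\Gamma,F}\,\e^{-\sigma n}\e^{d^F(x,\gamma x)},
\qquad\text{where}\quad
c_{\Gamma,F}=\frac{\sigma\|m_F\|}{1-\e^{-\sigma}},
\]
with $c_{\Gamma,F}=\|m_F\|$ if $\sigma=0$. Define $\mathcal M^n_x$ and $\mathcal M_x$ in $\mathcal L\big(C(\Xb),\mathcal B(\mathcal H)\big)$ by
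\[
\mathcal M^n_x(f)=\sum_{\gamma\in C_n}\mu_n(\gamma)f(\gamma x)\frac{\pi_x(\gamma)}{\phi_x(\gamma)},
\qquad
\mathcal M_x(f)\xi=\langle\xi,\one\rangle\, f|_{\partial X}.
\]
When $\nu$ is normalized to have mass one, $\mathcal M_x(f)$ is the orthogonal projection $P_{\one}$ onto the constants followed by multiplication by $f$. The space $\mathcal L\big(C(\Xb),\mathcal B(\mathcal H)\big)$ carries a weak* topology as the dual of the projective tensor product $C(\Xb)\widehat\otimes\mathcal H\widehat\otimes\overline{\mathcal H}$.

\subsection*{Main results}
The following is \cite[Theorem A]{BoMa}. It is stated there for $x\in CH(\Lambda_\Gamma)$, a restriction that our proof does not require.

\begin{theoremA}[Equidistribution]
Let $\Gamma$ be convex cocompact, let $\widetilde F$ be a symmetric H\"older-continuous $\Gamma$-invariant potential, and suppose that $m_F$ is mixing under the geodesic flow. Then for every $x\in X$ the sequence $\mathcal M^n_x$ converges to $\mathcal M_x$ in the weak* topology. In particular, for all $f\in C(\Xb)$ and $\xi,\eta\in\mathcal H$,
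\begin{equation}\label{goal}
\lim_{n\to\infty}\langle\mathcal M^n_x(f)\xi,\eta\rangle
=\Big(\int_{\partial X}\xi\,d\nu\Big)\Big(\int_{\partial X}f\,\overline\eta\,d\nu\Big).
\end{equation}
\end{theoremA}

As in \cite{BoMa}, two corollaries follow under the same hypotheses.

\begin{coroB}[Ergodicity]
The operators $\sum_{\gamma\in C_n}\mu_n(\gamma)\pi_x(\gamma)/\phi_x(\gamma)$ converge to $\|\nu\|P_{\one}$ in the weak operator topology.
\end{coroB}

\begin{coroC}[Irreducibility]
The representation $\pi_x$ is irreducible.
\end{coroC}

We rescale $\pi_x(\gamma)\one(v)$ to a kernel $K(\gamma x,v)$, and express this kernel in three ways in terms of the centre of the triangle $(x,\gamma x,v)$. One expression shows that its integral in $v$ is at least of order $|\gamma|$. Another shows that its weighted sum over $\gamma\in C_n$ is at most of order $n$. The remaining one shows that it is bounded away from the diagonal. These facts supply the two steps of the scheme of Bader and Muchnik.
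\begin{itemize}
\item \textbf{Step 1.} The two linear bounds cancel, so $\mathcal M^n_x$ is bounded by Cauchy--Schwarz.
\item \textbf{Step 2.} The normalized kernel concentrates near $\gamma x$, which gives the limit.
\end{itemize}

Several ideas are borrowed. The reduction of Step 1 to a pointwise bound comes from \cite{BM}. In \cite{BM,Bo,Ga} that bound is obtained from Ahlfors regularity of the measure, which fails in the visual metric for a general potential. Sorting by the place where two geodesics separate is a classical device, found in \cite{Ha} and in the decomposition used in \cite{BoMa}. Translating a fixed set of positive measure along the orbit is the idea behind Sullivan's shadow lemma \cite{Su}. Step 2 follows \cite[Lemma 5.3]{Ga} and \cite{BG}. Our contribution is the direct derivation of all the required bounds from Lemma \ref{key}, in which the potential is absorbed by moving the base point to the centre of the triangle.

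\subsection*{Structure of the paper}
Section \ref{prelim} collects the geometric facts and the orbit equidistribution theorem. Section \ref{HC} contains the main lemma and the lower bound for the Harish-Chandra function. Steps 1 and 2 occupy Sections \ref{UB} and \ref{coeff}, and Section \ref{concl} assembles the proofs.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Implied constants depend only on $X,\Gamma,\widetilde F,\nu,x$ and on the parameters shown as subscripts.

\subsection{Triangles and potentials}
Let $Y$ be the closed $r$-neighbourhood of $CH(\Lambda_\Gamma)$, with $r$ so large that $x\in Y$. It is convex and $\Gamma$-invariant, and it contains the ray $[y,v)$ whenever $y\in Y$ and $v\in\Lambda_\Gamma$. By cocompactness, $\widetilde F$ is bounded over $Y$, and there is $D>0$ such that every point of $Y$ is within distance $D$ of $\Gamma x$. We also fix a metric $\db$ defining the topology of the compact space $\Xb$.

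Let $y\in X$ and $v\in\partial X$. A point of $X$ is an \emph{$R$-centre} of $(x,y,v)$ if it is within distance $R$ of each of the sides $[x,y]$, $[x,v)$ and $[y,v)$. We use three standard facts.
\begin{enumerate}
\item[(G1)] The triangle $(x,y,v)$ has a $1$-centre on $[x,v)$.
\item[(G2)] For every $\varepsilon>0$ there is $R(\varepsilon)$ such that $[y,v)$ passes within distance $R(\varepsilon)$ of $x$ whenever $\db(y,v)\ge\varepsilon$.
\item[(G3)] Any two $R$-centres $z,z'$ of $(x,y,v)$ satisfy $|d(x,z)-d(x,z')|\le3R$.
\end{enumerate}
Fact (G1) is the thinness of triangles in a CAT($-1$) space. Fact (G2) is the visibility property: a geodesic that stays far from $x$ is seen from $x$ under a small angle. See \cite[Chapter III.H]{BH} for both. For (G3), let $\beta_v(a,z)=\lim_{b\to v}(d(a,b)-d(z,b))$. By the triangle inequality, each of
\[
d(x,z)-\beta_v(x,z),\qquad d(y,z)-\beta_v(y,z),\qquad d(x,z)+d(z,y)-d(x,y)
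\]
lies in $[0,2R]$. Their alternating sum $2d(x,z)-\beta_v(x,y)-d(x,y)$ therefore lies in $[-2R,4R]$, and the same holds for $z'$.

We also need the usual bounded distortion property (compare \cite[Lemma 3.2]{PPS}), whose proof we recall.

\begin{lemma}\label{dist}
If $a,b,z\in Y$ and $z$ is within distance $R$ of $[a,b]$, then
\[
\rho(a,b)=\rho(a,z)+\rho(z,b)+O_R(1).
\]
\end{lemma}

\begin{proof}
Take $q\in[a,b]$ with $d(q,z)\le R$. Since $\rho(a,b)=\rho(a,q)+\rho(q,b)$, it suffices by symmetry to show that $d^F(a,q)-d^F(a,z)=O_R(1)$. Let $\ell=\min\{d(a,q),d(a,z)\}$. As $\widetilde F$ is bounded over $Y$, we may assume $\ell\ge1$.

Let $c,c'$ be the unit speed geodesic lines that leave $a$ at time $0$ towards $q$ and $z$, and let $\Delta(u)=d(c(u),c'(u))$. Then $\Delta(\ell)\le2R$. Comparison with the hyperbolic plane gives $\Delta(u)\lesssim_R\sinh u/\sinh\ell$ on $[0,\ell]$, so the angle at $a$ is $O_R(\e^{-\ell})$. The lower curvature bound then gives $\Delta(u)\lesssim_R\e^{\kappa|u|-\ell}$ for $u\le0$. For $u\ge\ell$ we have $\Delta(u)\le2R+2(u-\ell)$. Hence $\Delta(t+s)\lesssim_R\e^{t-\ell+\kappa|s|}$ for $t\in[0,\ell]$ and $s\in\mathbb{R}$, and the distance on $T^1X$ satisfies
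\[
d_{T^1X}(\dot c(t),\dot c'(t))=\frac1{\sqrt\pi}\int_{\mathbb{R}}\Delta(t+s)\,\e^{-s^2/2}\,ds\lesssim_R\e^{t-\ell}.
\]
By H\"older continuity, the integrals of $\widetilde F$ along $c$ and $c'$ over $[0,\ell]$ differ by $O_R(1)$. What is left of the longer segment lies in $Y$ and has length at most $R$.
\end{proof}

\subsection{Equidistribution of weighted orbits}
Mixing enters only through the next theorem, which for $\widetilde F=0$ is due to Roblin \cite{Ro}. We state it for symmetric potentials, and write $\delta_a$ for the Dirac mass at $a$.

\begin{theorem}[{Paulin, Pollicott and Schapira \cite[Theorem 9.1]{PPS}}]\label{pps}
Suppose that $0<\sigma<\infty$ and that $m_F$ is finite and mixing. Then, as $t\to+\infty$,
\[
\sigma\|m_F\|\,\e^{-\sigma t}\sum_{|\gamma|\le t}\e^{d^F(x,\gamma x)}\,\delta_{\gamma^{-1}x}\otimes\delta_{\gamma x}\rightharpoonup\nu\otimes\nu
\]
in the weak* topology of $C(\Xb\times\Xb)^*$.
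\end{theorem}

We need it for annuli, and for $\sigma$ of any sign.

\begin{coro}\label{annuli}
Under the hypotheses of Theorem A, for every $\Psi\in C(\Xb\times\Xb)$,
\[
\lim_{n\to\infty}\sum_{\gamma\in C_n}\mu_n(\gamma)\Psi(\gamma^{-1}x,\gamma x)=\int\Psi\,d(\nu\otimes\nu).
\]
\end{coro}

\begin{proof}
We may assume $\Psi\ge0$. Let $I$ be the right-hand side. The potential $\widetilde F+1-\sigma$ has critical exponent $1$, and it has the same $\rho$, $\nu$ and $m_F$ as $\widetilde F$. Apply Theorem \ref{pps} to it with $t=n+s$. We find that the distribution functions of the measures
\[
\|m_F\|\,\e^{-n}\sum_{\gamma\in\Gamma}\e^{d^F(x,\gamma x)+(1-\sigma)|\gamma|}\,\Psi(\gamma^{-1}x,\gamma x)\,\delta_{|\gamma|-n}
\]
on $\mathbb{R}$ converge pointwise to that of $I\e^s\,ds$. The limit has no atoms, so the integrals of $\e^{(\sigma-1)s}$ over $[-1,0)$ converge as well. This is the claim, because $\int_{-1}^0\e^{\sigma s}ds=\|m_F\|/c_{\Gamma,F}$.
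\end{proof}

Put $w(\gamma)=\e^{-\rho(x,\gamma x)}$. Then $\mu_n\asymp w$ on $C_n$, so the case $\Psi=1$ gives
\begin{equation}\label{mass}
\sup_{n\ge1}\sum_{\gamma\in C_n}w(\gamma)<\infty .
\end{equation}

\section{The Harish-Chandra function}\label{HC}

For $y\in Y$ and $v\in\Lambda_\Gamma$ define
\[
K(y,v)=\Big(\e^{\rho(x,y)}\,\frac{d\nu_y}{d\nu_x}(v)\Big)^{1/2},
\qquad
h(y)=\int K(y,v)\,d\nu(v).
\]
Thus $\pi_x(\gamma)\one=w(\gamma)^{1/2}K(\gamma x,\cdot)$ and $\phi_x(\gamma)=w(\gamma)^{1/2}h(\gamma x)$.

\subsection{The main lemma}

\begin{lemma}\label{key}
Let $y,z\in Y$ and $v\in\Lambda_\Gamma$. If $z$ is an $R$-centre of $(x,y,v)$, then
\[
{\rm (a)}\ \ K(y,v)\asymp_R\e^{\rho(x,z)},\qquad
{\rm (b)}\ \ K(y,v)\asymp_R\frac{d\nu_z}{d\nu_x}(v),\qquad
{\rm (c)}\ \ \e^{-\rho(x,y)}K(y,v)\asymp_R\e^{-\rho(z,y)}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{dist} to each of the three sides. On the two infinite sides, let $b$ tend to $v$ and use \eqref{RN}. This gives
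\[
\frac{d\nu_z}{d\nu_x}(v)\asymp_R\e^{\rho(x,z)},\qquad
\frac{d\nu_z}{d\nu_y}(v)\asymp_R\e^{\rho(y,z)},\qquad
\e^{\rho(x,y)}\asymp_R\e^{\rho(x,z)+\rho(z,y)}.
\]
Now $K(y,v)^2$ is the first quantity, divided by the second and multiplied by the third. Since $\rho(y,z)=\rho(z,y)$, we get (a). The first and third relations turn (a) into (b) and (c).
\end{proof}

\subsection{The lower estimate}

\begin{prop}\label{lower}
For all $y\in Y$ we have $h(y)\gtrsim1+d(x,y)$.
\end{prop}

\begin{proof}
The support of $\nu$ is infinite, so there are three disjoint compact subsets $V_1,V_2,V_3$ of $\Lambda_\Gamma$ of positive measure. Choose $\varepsilon>0$ such that their mutual $\db$-distances are at least $2\varepsilon$. A point of $\Xb$ is at $\db$-distance less than $\varepsilon$ from at most one of them. Let $R=\max\{D,R(\varepsilon)\}$.

For each integer $j$ with $0\le6Rj\le d(x,y)$, choose $g_j\in\Gamma$ such that $g_jx$ is within distance $R$ of the point of $[x,y]$ at distance $6Rj$ from $x$. One of the three sets, call it $W_j$, is at $\db$-distance at least $\varepsilon$ from both $g_j^{-1}x$ and $g_j^{-1}y$. By (G2), translated by $g_j$, the point $g_jx$ is an $R$-centre of $(x,y,v)$ for every $v\in g_jW_j$. Lemma \ref{key}(b) gives
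\[
\int_{g_jW_j}K(y,v)\,d\nu(v)\gtrsim\nu_{g_jx}(g_jW_j)=\nu(W_j)\ge\min_i\nu(V_i)>0 .
\]
The numbers $d(x,g_jx)$ differ pairwise by at least $4R$, so the sets $g_jW_j$ are disjoint by (G3). Summing over $j$ proves the proposition.
\end{proof}

\section{Uniform boundedness via counting}\label{UB}

\subsection{A sum over an annulus}

\begin{prop}\label{upper}
For all $n\ge1$ and $v\in\Lambda_\Gamma$ we have $\sum_{\gamma\in C_n}w(\gamma)K(\gamma x,v)\lesssim n$.
\end{prop}

\begin{proof}
For $k=0,\dots,n$, choose $g_k\in\Gamma$ such that $g_kx$ is within distance $D$ of the point of $[x,v)$ at distance $k$ from $x$. For each $\gamma\in C_n$, use (G1) to pick a $1$-centre $q\in[x,v)$ of $(x,\gamma x,v)$, and let $k=k(\gamma)$ be the integer part of $d(x,q)$. Since $q$ is within distance $1$ of $[x,\gamma x]$, we have $k\le n$ and $|d(q,\gamma x)-(n-k)|\le2$. Since $d(q,g_kx)\le D+1$, the point $g_kx$ is a $(D+2)$-centre of the same triangle. Lemma \ref{key}(c) and the triangle inequality give
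\[
w(\gamma)K(\gamma x,v)\asymp w(g_k^{-1}\gamma),
\qquad
\big|\,|g_k^{-1}\gamma|-(n-k)\big|\le D+3 .
\]
For fixed $k$, the elements $g_k^{-1}\gamma$ with $k(\gamma)=k$ are distinct and lie in a bounded number of the annuli $C_m$. By \eqref{mass}, each of the $n+1$ values of $k$ contributes $O(1)$ to the sum.
\end{proof}

\subsection{Uniform boundedness}
For $\gamma\in\Gamma$ consider the probability measure
\[
dp_\gamma=\frac{\pi_x(\gamma)\one}{\phi_x(\gamma)}\,d\nu=\frac{K(\gamma x,\cdot)}{h(\gamma x)}\,d\nu .
\]
By the definition of $\pi_x$,
\begin{equation}\label{coef}
\frac{\langle\pi_x(\gamma)\xi,\eta\rangle}{\phi_x(\gamma)}=\int\xi(\gamma^{-1}v)\,\overline{\eta(v)}\,dp_\gamma(v).
\end{equation}
Take $\eta=\one$. Since $\langle\pi_x(\gamma)\xi,\one\rangle=\langle\xi,\pi_x(\gamma^{-1})\one\rangle$ and $\phi_x(\gamma)=\phi_x(\gamma^{-1})$, we obtain
\begin{equation}\label{flip}
(\gamma^{-1})_*\,p_\gamma=p_{\gamma^{-1}} .
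\end{equation}

\begin{prop}\label{bounded}
For all $n\ge1$ and $f\in C(\Xb)$ we have $\|\mathcal M^n_x(f)\|\lesssim\|f\|_\infty$.
\end{prop}

\begin{proof}
For $\gamma\in C_n$ we have $\mu_n(\gamma)\asymp w(\gamma)$, and $h(\gamma x)\gtrsim n$ by Proposition \ref{lower}. Proposition \ref{upper} therefore gives a constant $C$, independent of $n$, such that
\[
\sum_{\gamma\in C_n}\mu_n(\gamma)\,p_\gamma\le C\nu .
\]
The same bound holds with $p_{\gamma^{-1}}$ in place of $p_\gamma$, because $C_n$ and $\mu_n$ are invariant under inversion. By \eqref{coef}, the Cauchy--Schwarz inequality and \eqref{flip},
\begin{align*}
|\langle\mathcal M^n_x(f)\xi,\eta\rangle|^2
&\le\|f\|_\infty^2\Big(\sum_{\gamma\in C_n}\mu_n(\gamma)\int|\xi|^2\,dp_{\gamma^{-1}}\Big)
\Big(\sum_{\gamma\in C_n}\mu_n(\gamma)\int|\eta|^2\,dp_\gamma\Big)\\
&\le C^2\,\|f\|_\infty^2\,\|\xi\|_2^2\,\|\eta\|_2^2 .\qedhere
\end{align*}
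\end{proof}

\section{Analysis of matrix coefficients}\label{coeff}

We regard a function in $C(\Xb)$ as a vector of $\mathcal H$ by restricting it to $\partial X$.

\begin{lemma}\label{conc}
For $\xi,\eta\in C(\Xb)$,
\[
\frac{\langle\pi_x(\gamma)\xi,\eta\rangle}{\phi_x(\gamma)}-\xi(\gamma^{-1}x)\,\overline{\eta(\gamma x)}\longrightarrow0
\qquad\text{as }|\gamma|\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. If $v\in\Lambda_\Gamma$ and $\db(\gamma x,v)\ge\varepsilon$, then by (G2) the point $x$ is itself an $R(\varepsilon)$-centre of $(x,\gamma x,v)$. So $K(\gamma x,v)\lesssim_\varepsilon1$ by Lemma \ref{key}(a), and Proposition \ref{lower} gives
\[
p_\gamma\{v:\db(\gamma x,v)\ge\varepsilon\}\lesssim_\varepsilon\frac1{1+|\gamma|}.
\]
By \eqref{coef} and \eqref{flip}, the difference in the statement has modulus at most
\[
\|\xi\|_\infty\int|\eta-\eta(\gamma x)|\,dp_\gamma+\|\eta\|_\infty\int|\xi-\xi(\gamma^{-1}x)|\,dp_{\gamma^{-1}} .
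\]
Both integrals tend to $0$, by the previous bound and the uniform continuity of $\xi$ and $\eta$.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem A]
Let $f,\xi,\eta\in C(\Xb)$. The total masses of the $\mu_n$ are bounded, so Lemma \ref{conc} gives
\[
\langle\mathcal M^n_x(f)\xi,\eta\rangle=\sum_{\gamma\in C_n}\mu_n(\gamma)\,\xi(\gamma^{-1}x)\,(f\overline\eta)(\gamma x)+o(1).
\]
Corollary \ref{annuli}, applied to $\Psi=\xi\otimes f\overline\eta$, yields \eqref{goal} for these functions. Continuous functions are dense in $\mathcal H$, so the corresponding elementary tensors span a dense subspace of $C(\Xb)\widehat\otimes\mathcal H\widehat\otimes\overline{\mathcal H}$. By Proposition \ref{bounded}, the sequence $\mathcal M^n_x$ is bounded in the dual of this space. Hence it converges weak* to $\mathcal M_x$, and \eqref{goal} holds for all $\xi,\eta\in\mathcal H$.
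\end{proof}

\begin{proof}[Proof of Corollary B]
Take $f=1$ in \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $T\in\mathcal B(\mathcal H)$ commute with $\pi_x(\Gamma)$. By Theorem A it commutes with $\mathcal M_x(f)$ for every $f\in C(\Xb)$. Evaluating $T\mathcal M_x(f)=\mathcal M_x(f)T$ at $\one$ gives $\|\nu\|\,Tf=\langle T\one,\one\rangle f$. By density $T$ is a scalar, so $\pi_x$ is irreducible.
\end{proof}

\end{document}
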